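# A short proof of Penrose's multivariate spatial central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Penrose (2005) proved that stabilizing set functions of an i.i.d. field on $\mathbb Z^d$ have white noise fluctuations, with an explicit covariance and no assumption on the rate of stabilization. We give a short, self-contained proof of the full theorem. It uses no ergodic theorem, no block decomposition, no variance inequality and no earlier central limit theorem. One dominated convergence argument gives both the covariance and the Gaussian limit, under weaker hypotheses than the original ones. The same argument proves the Poisson version.

## 1. Introduction

### 1.1 The theorem

Let $X=(X_z)_{z\in\mathbb Z^d}$ and $X_*$ consist of i.i.d. elements of an arbitrary measurable space. Put $(\tau_yX)_z=X_{z+y}$, and let $X^y$ be $X$ with $X_y$ replaced by $X_*$. Let $\mathcal F_y=\sigma(X_z:z\preceq y)$, where $\preceq$ is the lexicographic order. We write $\|\cdot\|$ for the $L^2$ norm and $|A|$ for Lebesgue measure. For a measurable function $F$ of the field, set

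$$D_yF=F(\tau_{-y}X)-F(\tau_{-y}(X^0)).$$

This is the effect of resampling the $y$th argument of $F$, with the field shifted so that this argument is $X_0$.

A set is *Riemann measurable* if it is bounded and has Lebesgue-null boundary. Fix such a set $B_0\subset\mathbb R^d$ with $|B_0|>0$, and fix $\rho\ge\sqrt d$. A *random set function* $H$ is a family of real random variables $H_t(A)$, indexed by $t\ge1$ and Riemann measurable $A\subseteq B_0$. Each $H_t(A)$ is a measurable function of those $X_z$ for which the closed ball of radius $\rho$ about $z$ meets $tB_0$.

Penrose assumes that there are a random variable $\Delta^H$ and a number $\gamma>2$ such that the following hold for all $A$ and all sequences $(t_n,y_n)$ in $[1,\infty)\times\mathbb Z^d$.

- **(S1)** If $\liminf_n\,(t_nA-y_n)=\mathbb R^d$, then $D_{y_n}H_{t_n}(A)\to\Delta^H$ in probability.
- **(S2)** If $\liminf_n\,(t_n(B_0\setminus A)-y_n)=\mathbb R^d$, then $D_{y_n}H_{t_n}(A)\to0$ in probability.
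- **(M)** $\sup_{t,y,A}\mathbb E|D_yH_t(A)|^\gamma<\infty$.

In his notation, $D_yH_t(A)$ is $\Delta^H_{t,-y}(A)$.

**Theorem 1** (Penrose [14, Theorem 2.1]). *Let $H^1,\dots,H^k$ satisfy (S1), (S2) and (M), and let $A_1,\dots,A_k\subseteq B_0$ be Riemann measurable. Put*

$$\Sigma_{ij}=|A_i\cap A_j|\;\mathbb E\big[\mathbb E(\Delta^{H^i}\mid\mathcal F_0)\,\mathbb E(\Delta^{H^j}\mid\mathcal F_0)\big].$$

*Then, as $t\to\infty$, we have $t^{-d}\operatorname{Cov}(H^i_t(A_i),H^j_t(A_j))\to\Sigma_{ij}$ and*

$$t^{-d/2}\big(H^i_t(A_i)-\mathbb EH^i_t(A_i)\big)_{i=1}^k\Rightarrow\mathcal N(0,\Sigma).$$

### 1.2 Previous proofs

There are three established routes to results of this kind.

**Martingales.** Penrose's proof builds on [10, 13, 15]. It verifies the three conditions of McLeish's martingale central limit theorem. The main work is a law of large numbers for the squared martingale differences. This uses an ergodic theorem and uniform estimates over interior, exterior and boundary sites. The 2026 extensions to Cayley graphs [1, 2] also use the martingale method.

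**Blocks.** The simplest earlier argument I know is Trinh's [18, Theorem 3.1], for a scalar Poisson functional on cubes. He cuts the window into blocks and applies the classical central limit theorem to the sum of the block functionals. He bounds the error by the Poincaré inequality, treating block interiors and boundaries separately. A double-limit lemma then lets the block size grow. This does not express the variance in terms of the limiting increment. Can and Trinh [4] obtain such an expression by a separate argument, and also give a multivariate version.

**Quantitative Stein bounds.** Chatterjee [5], Chatterjee and Sen [6], and Lachièze-Rey, Peccati and Yang [11] control the fluctuations of a sum of products of increments. This gives rates of convergence, but uses more moments than (M) provides. For example, the two-scale bounds of [11] assume moments of order greater than four.

### 1.3 What is new

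We prove the following statement directly. Theorem 1 is a special case. Here $\lfloor\cdot\rfloor$ acts coordinatewise.

**Theorem 2.** *Let $K$ and $C$ be constants. For $t\ge1$, let $F_t$ be a real measurable function of $(X_z:|z|\le Kt)$. Suppose that*

*(a) $\|D_yF_t\|\le C$ for all $t$ and $y$;*

*(b) for almost every $x\in\mathbb R^d$, $D_{\lfloor tx\rfloor}F_t$ converges in $L^2$ to some $\Delta_x$ as $t\to\infty$.*

*Then $F_t\in L^2$, and $W_t=t^{-d/2}(F_t-\mathbb EF_t)$ satisfies*

$$\mathbb EW_t^2\to\sigma^2,\qquad W_t\Rightarrow\mathcal N(0,\sigma^2),\qquad\text{where}\quad\sigma^2=\int_{\mathbb R^d}\|\mathbb E(\Delta_x\mid\mathcal F_0)\|^2\,dx.$$

Only second moments appear, stabilization is needed only along almost every ray, and the limit may depend on $x$.

The simplification is that **sites can be treated one at a time**. Resampling finitely many variables changes $W_t$ by $O(t^{-d/2})$. Hence every shift of $W_t$ is asymptotically independent of any fixed random variable. Stabilization says that the increment at a site, seen from that site, converges to a fixed random variable. So the terms of the usual covariance identity factorize individually. There is no need to prove that a sum concentrates, to approximate $F_t$ by independent blocks, or to make stabilization uniform over sites.

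The individual devices are known. Step 1 below is the martingale decomposition used in [10, 14]. Using an identity of this type in Stein's method is the idea of [5]; see also [7]. Replacing $W_t$ by a nearby variable independent of the increment goes back to Stein [17]. Chen and Röllin [7] formalize that device and note that it avoids fourth moments. Step 2 is a mixing statement in the sense of Rényi [16]. The final differential equation is used as in Tikhomirov [9] and Bolthausen [3]. To my knowledge, it has not been observed before that these devices prove Theorem 1 directly.

## 2. Proof of Theorem 2

Let $X'$ be obtained from $X$ by replacing the variables in a finite set $S$ by fresh copies, independent of $(X,X_*)$. Make the replacements one at a time. Each resulting increment has the law of some $D_zF_t$, so (a) gives

$$\|F_t(\tau_{-y}X)-F_t(\tau_{-y}X')\|\le C\,\#S.\tag{1}$$

In particular, the difference between $F_t$ and an independent copy of it is in $L^2$. By Fubini's theorem, $F_t\in L^2$.

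Let $f(w)=w$, or $f(w)=e^{iuw}$ with $u\in\mathbb R$ fixed. Choose $L$ so that $|f'|\le L$ and $|f''|\le L$.

### Step 1: an exact identity

If $F$ and $G$ are square-integrable functions of finitely many $X_z$, then

$$\mathbb E[(F-\mathbb EF)\,G]=\sum_y\mathbb E\big[\mathbb E(D_yF\mid\mathcal F_0)\,D_yG\big].\tag{2}$$

To see this, put

$$M_y=\mathbb E\big(F(X)-F(X^y)\mid\mathcal F_y\big)=\mathbb E(F\mid X_z,\,z\preceq y)-\mathbb E(F\mid X_z,\,z\prec y).$$

Only finitely many $M_y$ are nonzero, and their sum telescopes to $F-\mathbb EF$. Integrating $M_y$ over $X_y$ alone gives zero, and $G(X^y)$ does not involve $X_y$. Hence $\mathbb E[M_yG(X^y)]=0$, and

$$\mathbb E[(F-\mathbb EF)\,G]=\sum_y\mathbb E\big[M_y\,(G(X)-G(X^y))\big].$$

In the $y$th term, substitute $\tau_{-y}X$ for $X$. This preserves the law, turns $X^y$ into $\tau_{-y}(X^0)$, and turns $\mathcal F_y$ into $\mathcal F_0$. This proves (2).

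Take $F=W_t$ and $G=f(W_t)$, and define

$$\xi_{t,y}=D_yF_t\cdot\mathbb E(D_yF_t\mid\mathcal F_0),\qquad R_{t,y}=\int_0^1f'\big(W_t(\tau_{-y}X)-s\,t^{-d/2}D_yF_t\big)\,ds.$$

Then $|R_{t,y}|\le L$ and $D_yG=t^{-d/2}(D_yF_t)R_{t,y}$. So (2) reads

$$\mathbb E[W_tf(W_t)]=t^{-d}\sum_y\mathbb E[\xi_{t,y}R_{t,y}]=\int_{\mathbb R^d}\mathbb E\big[\xi_{t,\lfloor tx\rfloor}R_{t,\lfloor tx\rfloor}\big]\,dx.\tag{3}$$

### Step 2: asymptotic independence

For every fixed integrable function $\xi$ of $(X,X_*)$,

$$\sup_y\big|\mathbb E[\xi R_{t,y}]-\mathbb E\xi\;\mathbb Ef'(W_t)\big|\to0\qquad(t\to\infty).\tag{4}$$

Indeed, changing $\xi$ by $\varepsilon$ in $L^1$ changes the left side by at most $2L\varepsilon$. Bounded functions of finitely many coordinates are dense in $L^1$. So we may assume that $\xi$ is a bounded function of $X_*$ and $(X_z)_{z\in S}$, with $S$ finite.

With $X'$ as in (1), the variable $W'=W_t(\tau_{-y}X')$ is independent of $\xi$ and has the law of $W_t$. The quantity under the supremum therefore equals

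$$\big|\mathbb E[\xi\,(R_{t,y}-f'(W'))]\big|.$$

By (1), (a) and $|f''|\le L$, this is at most $\|\xi\|_\infty\,LC(\#S+1)\,t^{-d/2}$. This proves (4).

### Step 3: the limit

For almost every $x$, (b) and the Cauchy–Schwarz inequality give

$$\xi_{t,\lfloor tx\rfloor}\to\xi_x:=\Delta_x\,\mathbb E(\Delta_x\mid\mathcal F_0)\quad\text{in }L^1.$$

We have $\mathbb E\xi_x=\|\mathbb E(\Delta_x\mid\mathcal F_0)\|^2$, and this is measurable in $x$ as an almost everywhere limit of step functions. Using $|R_{t,y}|\le L$ and (4) with $\xi=\xi_x$, we get

$$\mathbb E\big[\xi_{t,\lfloor tx\rfloor}R_{t,\lfloor tx\rfloor}\big]-\mathbb E\xi_x\;\mathbb Ef'(W_t)\to0.$$

This expression is bounded in modulus by $2LC^2$ and vanishes for $|x|>K+\sqrt d$. By (3) and dominated convergence,

$$\mathbb E[W_tf(W_t)]-\sigma^2\,\mathbb Ef'(W_t)\to0.\tag{5}$$

For $f(w)=w$, this says that $\mathbb EW_t^2\to\sigma^2$.

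For $f(w)=e^{iuw}$, it says that $\varphi_t(u)=\mathbb Ee^{iuW_t}$ satisfies

$$r_t(u):=\varphi_t'(u)+\sigma^2u\,\varphi_t(u)\to0.$$

Since $|r_t(u)|\le\|W_t\|+\sigma^2|u|$, bounded convergence gives, for every $v\in\mathbb R$,

$$e^{\sigma^2v^2/2}\varphi_t(v)-1=\int_0^ve^{\sigma^2u^2/2}\,r_t(u)\,du\to0.$$

By Lévy's continuity theorem, $W_t\Rightarrow\mathcal N(0,\sigma^2)$. The case $\sigma=0$ is included. ∎

## 3. Proof of Theorem 1

Fix $b\in\mathbb R^k$, and put $F_t=\sum_ib_iH^i_t(A_i)$ and $K=\rho+\sup_{x\in B_0}|x|$. Condition (a) follows from (M).

Let $x$ lie outside the null set $\partial B_0\cup\bigcup_i\partial A_i$, and fix $i$. Some ball about $x$, of radius $r>0$, lies in one of the sets $A_i$, $B_0\setminus A_i$ and $\mathbb R^d\setminus B_0$. Call that set $U$. For large $t$, the set $tU-\lfloor tx\rfloor$ contains the ball of radius $tr-\sqrt d$ about the origin. Therefore

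$$D_{\lfloor tx\rfloor}H^i_t(A_i)\to\mathbf 1_{A_i}(x)\,\Delta^{H^i}\quad\text{in probability}.$$

In the first case this is (S1), and in the second it is (S2). In the third case the left side is zero for large $t$.

By (M) the squares are uniformly integrable, so the convergence holds in $L^2$. (The same argument with $A=B_0$ shows that $\Delta^{H^i}\in L^2$, even if $|A_i|=0$.) Thus (b) holds with $\Delta_x=\sum_ib_i\mathbf 1_{A_i}(x)\Delta^{H^i}$, and expanding the square gives $\sigma^2=b^{\mathsf T}\Sigma b$.

Theorem 2 now applies for every $b$. Polarization gives the limits of the covariances, and the Cramér–Wold device gives the joint normal limit. ∎

This completes the proof of the main theorem. It uses only textbook facts about integration, conditional expectation and characteristic functions; see [8].

**Remark.** The proof shows that (M) can be weakened to uniform integrability of the variables $(D_yH_t(A))^2$. Bounded second moments alone are not enough. Take $d=1$, $B_0=[0,1]$, $X_z$ uniform on $[0,1]$, and

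$$H_t(A)=\sqrt t\sum_{z\in tA\cap\mathbb Z}\mathbf 1\{X_z\le1/t\}.$$

Then (S1) and (S2) hold with $\Delta^H=0$, and $\|D_yH_t(A)\|^2\le2$. However, $t^{-1/2}(H_t(B_0)-\mathbb EH_t(B_0))$ has a centred Poisson limit.

## 4. The Poisson version

Penrose deduces a Poisson version of Theorem 1 by discretizing space. He identifies its covariance by sending the mesh to zero, using a Lebesgue-point argument. Our proof gives that covariance directly. Nothing in this section is needed for Theorem 1.

Let $\mathcal P$ be a Poisson process of intensity $\lambda>0$ on $\mathbb R^d$, and let $\mathcal F$ be generated by its restriction to $\{z:z_1<0\}$. In this section, for $y\in\mathbb R^d$, put

$$D_yF=F((\mathcal P\cup\{0\})+y)-F(\mathcal P+y).$$

**Theorem 3.** *For $t\ge1$, let $F_t$ be a real measurable function of $\mathcal P\cap\{|z|\le Kt\}$. Suppose that $\|D_yF_t\|\le C$ for all $t$ and $y$, and that $D_{tx}F_t\to\Delta_x$ in $L^2$ for almost every $x$. Then the conclusions of Theorem 2 hold with*

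$$\sigma^2=\lambda\int_{\mathbb R^d}\|\mathbb E(\Delta_x\mid\mathcal F)\|^2\,dx.$$

*Proof.* We supply replacements for (1) and (2).

Let $S$ be a ball and put $a=\lambda|S|$. Write $\mathcal P\cap S=\{U_1,\dots,U_N\}$. Here $U_1,U_2,\dots$ are uniform on $S$, $N$ is Poisson with mean $a$, and all are independent of each other and of $\mathcal P\setminus S$. Put

$$V_j=F_t\big(((\mathcal P\setminus S)\cup\{U_1,\dots,U_j\})+y\big).$$

We have $\mathbb E[N\mathbf 1\{N>j\}]=a\,\mathbb P(N\ge j)\le ae^a\,\mathbb P(N=j)$. By Cauchy–Schwarz,

$$\|V_N-V_0\|^2\le\sum_{j\ge0}\mathbb E[N\mathbf 1\{N>j\}]\,\|V_{j+1}-V_j\|^2\le ae^a\|V_{N+1}-V_N\|^2\le ae^aC^2.$$

The last step holds because, given $U_{N+1}=z$, the difference $V_{N+1}-V_N$ has the law of $D_{y+z}F_t$. Taking $S$ so large that $V_0$ is constant shows that $F_t\in L^2$. For general $S$, resampling $\mathcal P\cap S$ changes $F_t(\mathcal P+y)$ by at most $2C\sqrt{ae^a}$ in $L^2$. This replaces (1).

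Next we use the covariance identity of Last and Penrose [12, Theorem 1.5], with points ordered by their first coordinate. Put $\nabla_yF=F(\mathcal P\cup\{y\})-F(\mathcal P)$ and $\mathcal P_y=\mathcal P\cap\{z:z_1<y_1\}$. The identity states that, for all square-integrable $F$ and $G$,

$$\mathbb E[(F-\mathbb EF)\,G]=\lambda\int\mathbb E\big[\mathbb E(\nabla_yF\mid\mathcal P_y)\,\mathbb E(\nabla_yG\mid\mathcal P_y)\big]\,dy.$$

Take $F=W_t$ and $G=f(W_t)$. Substituting $\mathcal P+y$ for $\mathcal P$ turns the integrand into $\mathbb E[\mathbb E(D_yF\mid\mathcal F)\,D_yG]$. So (3) becomes

$$\mathbb E[W_tf(W_t)]=\lambda\int\mathbb E[\xi_{t,tx}R_{t,tx}]\,dx,$$

where now

$$\xi_{t,y}=D_yF_t\cdot\mathbb E(D_yF_t\mid\mathcal F),\qquad R_{t,y}=\int_0^1f'\big(W_t(\mathcal P+y)+s\,t^{-d/2}D_yF_t\big)\,ds.$$

Step 2 applies with $\xi$ approximated by bounded functions of $\mathcal P\cap S$, for balls $S$. Step 3 applies with $tx$ in place of $\lfloor tx\rfloor$, $\mathcal F$ in place of $\mathcal F_0$, and $\lambda\,dx$ in place of $dx$. ∎

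We check that Theorem 3 contains Penrose's Poisson theorem. He considers real functions $h(\mathcal X,A)$ of a finite set $\mathcal X$ and a Riemann measurable set $A$. They are measurable in $\mathcal X$ and invariant under joint translation. With $\delta(A,\mathcal X)=h(\mathcal X\cup\{0\},A)-h(\mathcal X,A)$ and $\mu_t=\lambda t^d|B_0|$, his hypotheses are as follows.

- **(P1)** There are a random variable $\delta_\infty$ and a ball $B$ about $0$ of finite random radius with the following almost sure property. For every finite $\mathcal X$ agreeing with $\mathcal P$ on $B$, the value $\delta(A,\mathcal X)$ is $\delta_\infty$ if $A\supseteq B$, and is $0$ if $A\cap B=\emptyset$.
- **(P2)** Let $\mathcal U_{m,t}$ consist of $m$ independent uniform points in $tB_0$. Then $\mathbb E[\delta(tA-y,\mathcal U_{m,t}-y)^4]$ is bounded over $t\ge1$, $A\subseteq B_0$, $y\in tB_0$ and $m\in[\mu_t/2,3\mu_t/2]$.
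- **(P3)** $|h(\mathcal X,A)|\le\beta(\operatorname{diam}\mathcal X+\#\mathcal X)^\beta$ for a constant $\beta$.

**Corollary 4** (Penrose [14, Theorem 2.2]). *If $h^1,\dots,h^k$ satisfy (P1)–(P3), then the conclusions of Theorem 1 hold for the variables $h^i(\mathcal P\cap tB_0,tA_i)$, with*

$$\Sigma_{ij}=\lambda\,|A_i\cap A_j|\;\mathbb E\big[\mathbb E(\delta^i_\infty\mid\mathcal F)\,\mathbb E(\delta^j_\infty\mid\mathcal F)\big].$$

*Proof.* Let $F_t=\sum_ib_ih^i(\mathcal P\cap tB_0,tA_i)$. By translation invariance,

$$D_yF_t=\mathbf 1_{tB_0}(y)\sum_ib_i\,\delta^i\big(tA_i-y,\ \mathcal P\cap(tB_0-y)\big).$$

These variables have uniformly bounded fourth moments. To see this, condition on the number $N$ of points in $tB_0-y$. On the event $|N-\mu_t|\le\mu_t/2$, use (P2). The complementary event has probability exponentially small in $\mu_t$, while (P3) bounds $\mathbb E(D_yF_t)^8$ by a polynomial in $t$. By Cauchy–Schwarz, that event also contributes a bounded amount.

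For $x\notin\partial B_0\cup\bigcup_i\partial A_i$, condition (P1) gives $D_{tx}F_t\to\sum_ib_i\mathbf 1_{A_i}(x)\delta^i_\infty$ almost surely, and hence in $L^2$. Apply Theorem 3, polarization and the Cramér–Wold device. ∎

The binomial results of [14] are deduced there from the Poisson theorem by a separate de-Poissonization argument, which we do not revisit.
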